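\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Flag-transitive symmetric $2$-designs]{Flag-transitive, point-imprimitive symmetric $2$-$(v,k,\lambda)$ designs with $v$ large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}

\begin{abstract}
We prove that, with finitely many exceptions, a symmetric $2$-$(v,k,\lambda)$ design with a flag-transitive, point-imprimitive automorphism group either is the complement of the point-hyperplane design of $PG_{2n-1}(2)$ or $PG_{2n-1}(4)$, or has parameters $(2^{2n},2^{n-1}(2^n-1),2^{n-1}(2^{n-1}-1))$. No relation between $k$ and $\lambda$ is assumed. As a consequence, the known quadratic bounds for $k$ in terms of $\lambda$ can be replaced by a linear one.
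\end{abstract}

\maketitle

\section{Introduction and Main Result}

A $2$-$(v,k,\lambda)$ \emph{design} $\D$ consists of $v$ points and a set of $k$-subsets, called blocks, such that any two points lie in exactly $\lambda$ blocks. We always assume $2\leq k<v$. The design is \emph{symmetric} if it has $v$ blocks. A \emph{flag} is an incident point-block pair. A group $G$ of automorphisms of $\D$ is \emph{flag-transitive} if it has one orbit on flags, and \emph{point-imprimitive} if it preserves a non-trivial partition of the points.

Suppose that $G$ has both properties. Higman and McLaughlin \cite{HM} showed that $\lambda>1$, and Davies \cite{Da} that $k$ is bounded in terms of $\lambda$. For symmetric designs, O'Reilly Regueiro \cite{ORR} obtained $k\leq\lambda(\lambda+1)$, and Praeger and Zhou \cite{PZ} listed the feasible parameters with $k>\lambda(\lambda-3)/2$. Montinaro classified the designs in this range, first when a block meets a class of the partition in at least three points \cite{Mo1}, and then in general \cite{Mo2}. His result gives
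\begin{equation}\label{mont}
k\leq\lambda(\lambda-3)/2\quad\text{whenever } v>96 .
\end{equation}
The case $\lambda\leq10$ is settled in \cite{MS,Mo2}, and the case $v<100$ is treated in \cite{GM}.

Two infinite families of examples are known. The first consists of Kantor's symplectic designs $\mathcal{S}^-(n)$, which Cameron and Praeger \cite{CP} showed to admit such a group. The second consists of the complements of the point-hyperplane designs of $PG_{2n-1}(q)$ for $q=2,4$, with the group induced by $\Gamma L_n(q^2)$; see \cite[Theorem III]{Ka}, a revision of work of Cameron and Kantor. We remove the hypothesis $k>\lambda(\lambda-3)/2$ and show that these families account for all but finitely many parameter sets.

\begin{theorem}\label{main}
There is an absolute constant $v_0$ with the following property. If $G$ is a flag-transitive, point-imprimitive automorphism group of a symmetric $2$-$(v,k,\lambda)$ design $\D$ with $v>v_0$, then one of the following holds for some $n$:
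\begin{enumerate}
\item $(v,k,\lambda)=(2^{2n},2^{n-1}(2^n-1),2^{n-1}(2^{n-1}-1))$, and $G$ induces an affine $2$-transitive group on an invariant partition with $2^n$ classes.
\item $\D$ is isomorphic to the complement of the point-hyperplane design of $PG_{2n-1}(q)$, where $q=2$ or $4$.
\end{enumerate}
\end{theorem}

Since $k=2\lambda+2^{n-1}$ in (1) and $k\leq2\lambda$ in (2), we obtain the sharp bound on $k$ for large designs.

\begin{corollary}
For all but finitely many flag-transitive, point-imprimitive symmetric $2$-$(v,k,\lambda)$ designs,
\[
k\leq 2\lambda+\tfrac12\bigl(1+\sqrt{4\lambda+1}\bigr),
\]
with equality for every $\mathcal{S}^-(n)$. In particular, there is an absolute constant $C$ such that $k\leq C\lambda$ for all such designs.
\end{corollary}

The proof uses the classification of the finite simple groups, and it gives no value for $v_0$ or $C$. Exceptions do exist, for instance the $2$-$(1408,336,80)$ design of \cite{CP}. In (1) we do not determine the isomorphism types; there is more than one for $n=2$ and for $n=3$ \cite{GM}.

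The proof rests on the fact that a block meets more than half of the classes of any invariant partition. In Section 2 we prove this and some further constraints on the quotients of $\D$. In Section 3 we show that either (1) holds, or $G$ has a transitive normal subgroup $L$ with $L/O_p(L)$ quasisimple of Lie type in characteristic $p$. Groups of large rank lead to (2) in Section 4, mainly by an eigenvalue estimate. Groups of bounded rank are excluded in Section 5 by passing to algebraic groups.

We write $j_p$ for the $p$-part of an integer $j$, and $P(T)$ for the least degree of a faithful permutation representation of a simple group $T$. Recall that $|\Out(T)|=O(\log P(T))$.

\section{The quotients of $\D$}

In the first two lemmas $G$ is a flag-transitive automorphism group of a $2$-design $\D$, which need not be symmetric. Write
\[
\rho=\frac{v-1}{k-1}=\frac ab,\qquad \gcd(a,b)=1 .
\]
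Each point lies on $\rho\lambda$ blocks. Also $a>b$, $a\mid v-1$, $b\mid k-1$, and
\begin{equation}\label{ab}
a-b=ak-bv .
\end{equation}

\begin{lemma}\label{sylow}
The following hold:
\begin{enumerate}
\item $a$ divides every non-trivial subdegree of $G$ on points.
\item If $r$ is a prime dividing $a$ and $R$ is a Sylow $r$-subgroup of $G$, then every subgroup of $R$ of index less than $a_r$ fixes exactly one point.
\item Every semiregular normal subgroup of $G$ is solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(x,B)$ is a flag and $\Omega\neq\{x\}$ is a $G_x$-orbit, then $|\Omega|=\rho|B\cap\Omega|$, which gives (1). As $r\nmid v$, the group $R$ is a Sylow subgroup of some $G_x$. Its orbits other than $\{x\}$ then have length divisible by $a_r$, which gives (2). If $N\unlhd G$ is semiregular, then $r\nmid|N|$ and $C_N(R)\leq N_x=1$. A group with a coprime fixed-point-free group of automorphisms is solvable \cite{Ro}.
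\end{proof}

Let $\Sigma$ be a non-trivial $G$-invariant partition with $d$ classes of size $c$. A block $B$ meets each class in $0$ or $\ell$ points, for a constant $\ell$. Let $\Sigma(B)$ be the set of the $m=k/\ell$ classes that $B$ meets, and put $e=d-m$. The sets $\Sigma(B)$ are the blocks of a flag-transitive $2$-design $\D^\Sigma$; this goes back to Camina and Zieschang \cite{CZ}, as do the basic identities in (1) below. Write $\rho_\Sigma=(d-1)/(m-1)=a_\Sigma/b_\Sigma$ in lowest terms.

\begin{lemma}\label{quot}
The following hold:
\begin{enumerate}
\item $c-1=\rho(\ell-1)$, $\rho_\Sigma=\rho\ell/c=1+(\rho-1)/c$ and $\ell e=(d-1)(1-1/\rho)$. In particular $2\leq\ell<c$, $a<c$ and $d/2<m<d$.
\item $h=\gcd(c,\ell)$ divides $a-b$, and $a_\Sigma=a\ell/h$, $b_\Sigma=bc/h$. Hence $\ell<a_\Sigma<d$ and $c<\rho\ell<a_\Sigma^2$, so that $v<d^3$.
\item If $c$ is a power of a prime $p$, then $p\mid b_{\Sigma'}$ for every non-trivial invariant partition $\Sigma'$ equal to or coarser than $\Sigma$.
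\item If $\D$ is symmetric, then $\ell\mid\lambda$, and either $e=1$ or $c<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Counting incidences between the blocks through a point and the other points of its class gives $c-1=\rho(\ell-1)$. Subtracting this from $v-1=\rho(k-1)$ gives $c(d-1)=\rho\ell(m-1)$. The rest of (1) follows, since $1<\rho_\Sigma<2$.

We have $a\mid c-1$, $b\mid\ell-1$ and $a\ell-bc=a-b$. This gives (2), and (3) follows by applying (2) to $\D$ and to $\D^\Sigma$.

Let $\D$ be symmetric. Exactly $c\lambda/\ell$ blocks pass through a given point and meet a given other class. So $\ell$ divides $c\lambda-k(\ell-1)=\lambda$. Then $a$ divides $m=\rho\lambda/\ell$ as well as $d-1$, so $a\mid e-1$. If $e>1$, then $d>\ell e>\ell a>c$.
\end{proof}

\textbf{From now on $\D$ is symmetric and $G$ is flag-transitive.} Thus $\rho=k/\lambda$, and $G$ is also flag-transitive on the dual design. The permutation characters of $G$ on points and on blocks are equal \cite[Theorem 3.1]{La}. In particular, an intransitive normal subgroup $N$ has equally many orbits on points and on blocks. By Fisher's inequality, the quotient of $\D$ on the $N$-orbits is again symmetric. We denote it by $\D/N$.

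The next lemma adapts the usual eigenvalue estimate for designs to an arbitrary $G$-set.

\begin{lemma}\label{mix}
Let $(x,B)$ be a flag and let $G$ act on a finite set $Y$. Let $S\subseteq Y$ be $G_x$-invariant and $S'\subseteq Y$ be $G_B$-invariant, and put $\mu(y)=|S\cap y^G|/|y^G|$. Then
\[
\Bigl|\,|S\cap S'|-\sum_{y\in S'}\mu(y)\Bigr|\leq\bigl(|S||S'|/k\bigr)^{1/2}.
\]
If $G$ is transitive on $Y$ and $G_x$ is not, then $k<|Y|^4$.
\end{lemma}

\begin{proof}
Put $f_x=1_S-\mu\in\mathbb{R}^Y$ and $f_{x^g}=(f_x)^g$ for $g\in G$. The sum of the $f_z$ over all points $z$ is zero. Put $f_B=\sum_{z\in B}f_z$. Summing $\|f_B\|^2$ over all blocks gives $\|f_B\|^2=(k-\lambda)\|f_x\|^2\leq k|S|$. As $G_B$ is transitive on $B$, we have $\langle f_B,1_{S'}\rangle=k\langle f_x,1_{S'}\rangle$. The inequality follows from Cauchy--Schwarz.

For the last assertion let $S$ be a $G_x$-orbit. Then $f_B\neq0$, so $\langle f_x,1_{S'}\rangle\neq0$ for some $G_B$-orbit $S'$. This number is an integer multiple of $1/|Y|$.
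\end{proof}

\begin{lemma}\label{product}
Let $\Sigma$ be a non-trivial invariant partition. Then $G$ preserves no product decomposition $\Sigma=\Sigma_0^t$ with $t\geq2$ for which $G_B$ is transitive on the $t$ coordinates.
\end{lemma}

\begin{proof}
Suppose that it does. Let $d_0=|\Sigma_0|$, and view the elements of $\Sigma$ as $t$-subsets of the disjoint union $Y$ of $t$ copies of $\Sigma_0$. For $y\in Y$ let $n_y$ be the number of elements of $\Sigma(B)$ containing $y$. Since $\D^\Sigma$ is a $2$-design, exactly $m(m-1)(d/d_0-1)/(d-1)$ ordered pairs of distinct elements of $\Sigma(B)$ agree in a given coordinate. Summing over one copy of $\Sigma_0$, we obtain
\[
0<\sum_y\Bigl(n_y-\frac m{d_0}\Bigr)^2=\frac{m(d-m)(d_0-1)}{d_0(d-1)}<\Bigl(\frac m{d_0}\Bigr)^2 .
\]
So the $n_y$ are non-zero and not all equal. Hence $G_B$ is intransitive on $Y$, and a $G_B$-orbit of size $\alpha|Y|$ meets every element of $\Sigma(B)$ in the same number $j$ of points, where $0<j<t$. Thus $m/d\leq\beta_j$, where $\beta_i=\binom ti\alpha^i(1-\alpha)^{t-i}$. But $\beta_{j-1}\beta_{j+1}\geq\beta_j^2/4$, so $\beta_{j-1}+\beta_{j+1}\geq\beta_j$ and $\beta_j\leq1/2$. This contradicts $m>d/2$.
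\end{proof}

\begin{lemma}\label{abelian}
If $V$ is an intransitive abelian normal subgroup of $G$, then $\log|V|=O(\log^3v)$.
\end{lemma}

\begin{proof}
Assume $V\neq1$. If $x\in B$ and $w\in V_xV_B$, then $x^w\in B$. Hence the groups $V_xV_B$ with $B\ni x$ intersect in $V_x$, and at most $\log_2v$ of them already do so. Averaging over $G_x$, we see that a given $w\in V\setminus V_x$ lies outside $V_xV_B$ for a proportion at least $1/\log_2v$ of the blocks through $x$.

Now $V_B$ is constant on $V$-orbits, and more than half of the blocks meet $x^V$. So the same holds for a proportion at least $1/(2\log_2v)$ of all blocks. There are at most $v^2$ pairs $(x,wV_x)$. A random choice therefore gives $O(\log^2v)$ blocks $B_i$ with $\bigcap_iV_{B_i}\leq V_x$ for all $x$, that is, $\bigcap_iV_{B_i}=1$.
\end{proof}

We say that $G$ \emph{has a grid} if some product of two intransitive normal subgroups of $G$ is transitive.

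\begin{lemma}\label{grid}
If $G$ has a grid, then some maximal intransitive normal subgroup $K$ is an elementary abelian $r$-group with the following properties. The number $d$ of $K$-orbits satisfies $r\mid d$ and $d<|K|^2$, and $G/K$ has a proper quotient of order at least $|K|-1$.
\end{lemma}

\begin{proof}
Let $\Sigma_1,\Sigma_2$ be the orbit partitions of the two subgroups, and let $K_i$ be the kernel of $G$ on $\Sigma_i$. Index the parameters accordingly, with $d_1\leq d_2$. Any class of $\Sigma_1$ meets any class of $\Sigma_2$ in $z=v/(d_1d_2)$ points. As $v<\rho d_i^2$, we have $z<\rho$, so $z=1$ by Lemma \ref{quot}(1). Thus $K_1\cap K_2=1$, $c_1=d_2$ and $c_2=d_1$. The same count, with $K_2$ replaced by any intransitive normal subgroup containing it, shows that $K=K_2$ is maximal.

Lemma \ref{quot}(4) gives $e_1=1$. So $G_B$ fixes one class of $\Sigma_1$ and is transitive on the others, whence $G/K_1$ is $2$-transitive on $\Sigma_1$ (as in \cite{Mo1}). From $d_1-1=\rho(\ell_2-1)$ and Lemma \ref{quot}(1) we get
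\[
\lambda=\ell_1(\ell_2-1),\qquad \ell_1=d_1-\ell_2,\qquad d_2(\ell_2-1)=\ell_1(d_1-2).
\]
Since $\ell_2\mid\lambda$, the number $\ell_2$ divides $\ell_1$, $d_1$ and $d_2$.

An element of $K$ that fixes a class of $\Sigma_1$ fixes it pointwise. So the orbits of $K_B$ on $B$ and on $\Sigma_1(B)$ all have the same length, which divides $\gcd(\ell_2,d_1-1)=1$. Hence $K_B\leq K_1\cap K=1$. Therefore $K$ is a regular normal subgroup of the $2$-transitive group $G/K_1$, and so is elementary abelian of order $d_1$. Finally, $d_2=c_1<d_1^2$ and $|G/K_1K|\geq d_1-1$.
\end{proof}

\section{Reduction to the groups of Lie type}

\textbf{From now on $G$ is point-imprimitive and $v$ is large.} Let $K$ be a maximal intransitive normal subgroup of $G$, possibly trivial. Then $G_*=G/K$ is quasiprimitive on the symmetric design $\D_*=\D/K$, whose parameters we mark with a star. Fix a flag $(x,B)$, and let $H$ and $H'$ be the images of $G_x$ and $G_B$ in $G_*$.

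Let $L$ be a normal subgroup of $G$ minimal subject to $L\nleq K$, and put $J=L\cap K$. Every normal subgroup of $G$ properly contained in $L$ lies in $J$. This section is devoted to the following reduction.

\begin{theorem}\label{red}
Either Theorem \ref{main}(1) holds, or $G_*$ is almost simple with socle $T$ of Lie type in characteristic $p$, the group $L$ is point-transitive, and $L/O_p(L)$ is a quasisimple cover of $T$.
\end{theorem}

\begin{lemma}\label{top}
Either $G_*$ is a primitive affine group on $\D_*$, or it is almost simple with socle $T$ and $v\leq P(T)^{O(1)}$.
\end{lemma}

\begin{proof}
Choose a non-trivial invariant partition $\Sigma$ into unions of $K$-orbits on which $G$ acts primitively. Then $G_*$ is faithful on $\Sigma$, and its socle $N$ is transitive on the blocks of $\D_*$, so $G_*=NH'$. By Lemma \ref{product} and the O'Nan--Scott Theorem, $G_*$ is affine, almost simple or of simple diagonal type on $\Sigma$. In the affine case $N$ is regular on $\D_*$, so $\Sigma$ is the set of $K$-orbits.

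In the diagonal case $N=T^t$ and $d=|T|^{t-1}$. Let $r$ be a prime dividing $a_\Sigma$, and let $R$ be a Sylow $r$-subgroup of $G_*$. Then $r\nmid|T|$, and $C_N(R)$ lies in a diagonal subgroup by Lemma \ref{sylow}(2). By \cite{Ro}, $C_N(R)$ meets the product of each $R$-orbit of simple factors non-trivially. So $R$ is transitive on the factors, and $t\geq3$. Lemma \ref{mix}, applied to the conjugacy class of $(g,g,1,\dots,1)$ with $g\neq1$, gives $|T|^{t-1}<k<(t|T|)^8$. Hence $t$ is bounded. Now $d<2m\leq2|H'|\leq2|\Aut(T)|\,t!$ bounds $|T|$, and so bounds $v$, a contradiction.

Let $G_*$ be almost simple. If $T$ has bounded Lie rank, then $v<|G_*|^3\leq P(T)^{O(1)}$. If $T$ is alternating, let $Y$ be the set of $6$-tuples of distinct letters. If $T$ is classical of large rank, let $Y$ be the $G_*$-orbit of a totally singular $3$-space. Then $H$ is intransitive on $Y$, by the list of multiply transitive groups and by the list of factorizations in \cite{LPS}, respectively. So $v\leq k^2<|Y|^8$.
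\end{proof}

Thus $L/J$ is isomorphic to the socle of $G_*$. Let $p$ be the characteristic of this socle, with $p=0$ if it is alternating.

\begin{lemma}\label{aff}
Let $G_*=E{:}G_0$ be affine, and let $\Sigma$ be the set of $K$-orbits. Then either $m=d-1$, or $p\mid m$ and $G_0$ is almost simple.
\end{lemma}

\begin{proof}
Note that $K\neq1$, since $G$ is imprimitive. The group $H'$ is a complement to $E$, and $\Omega=\Sigma(B)$ is a difference set in $E$.

Suppose that $p=2$ and $m<d-1$. By a theorem of Mann \cite{Ma}, $d=4^j$ and $m=2^{j-1}(2^j+1)$. Lemma \ref{quot}(1) gives $\ell=2$ and $\rho=2^j+1$. Then $k=\lambda(\lambda+1)$, contrary to \eqref{mont}.

Let $p$ be odd. If $H'$ fixes a point of $E$, take it as origin. The orbits $\Omega$ and $-\Omega$ meet, so they are equal. Hence the number of pairs $(y,z)\in\Omega^2$ with $y+z=g$ is the same for all $g\neq0$. It is odd exactly when $g/2\in\Omega$, so $\Omega=E\setminus\{0\}$.

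If $H'$ fixes no point, then $H^1(G_0,E)\neq0$. Also $p\mid m$, as otherwise $H'$ would fix the barycentre of $\Omega$. For $1\neq N\unlhd G_0$ we have $C_E(N)=0$, and so $H^1(N,E)\neq0$. Since $O_p(G_0)=1$, the socle of $G_0$ is a product of non-abelian simple groups $T_1,\dots,T_t$. By the K\"unneth formula, only one $T_i$ acts non-trivially on each irreducible constituent of $E$ for the socle. So $E=\bigoplus_i[E,T_i]$, and $t=1$ by Lemma \ref{product}.
\end{proof}

\begin{lemma}\label{hall}
Let $g$ be a $p'$-element normalizing a $p$-group $U$, and suppose that all orbits of $\langle g\rangle$ on the non-identity elements of $U/\Phi(U)$ have length $z$. If $U\langle g\rangle$ has a representation of degree $D$ in characteristic different from $p$ which is non-trivial on $U$, then $z\leq D^2$.
\end{lemma}

\begin{proof}
The hypothesis passes to $g$-invariant quotients of $U$. So we may assume that the representation is faithful and irreducible over an algebraically closed field. If it is primitive, then abelian normal subgroups are scalar. Hence either $U$ is scalar and $z=1$, or $U$ has class $2$ and $z<|U:Z(U)|\leq D^2$.

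Otherwise the group permutes primitively some $j\geq2$ direct summands. If $U$ moves them, it induces a regular elementary abelian group, and $z<j$. If not, induction applied to $U\langle g^j\rangle$ on one summand gives $z/j\leq(D/j)^2$.
\end{proof}

\begin{lemma}\label{small}
$L$ acts trivially on every $\F_sG$-module of dimension $D\leq(\log v)^{O(1)}$, where $s$ is a prime different from $p$.
\end{lemma}

\begin{proof}
Otherwise $L/J$ is $G$-isomorphic to a chief factor $X_1/X_2$ of the image $X$ of $G$ in $GL_D(s)$. We use the following consequence of the theorems of Feit--Tits \cite{FT} and Landazuri--Seitz (see \cite[\S5.3]{KL}): if a non-abelian simple section $T_1$ of $GL_D(s)$ is not of Lie type in characteristic $s$, then $P(T_1)\leq D^{O(1)}$. By Lemma \ref{top}, it follows that $G_*=E{:}G_0$ is affine.

Suppose that $m=d-1$, so that $G_0$ is transitive on $E\setminus\{0\}$. By Hering's Theorem (see \cite{Li87}), either $G_0\leq\Gamma L_1(d)$, or $G_0$ has a composition factor $T_1$ of Lie type in characteristic $p$ with $P(T_1)\geq d^{1/3}$. The latter is impossible. So $G_0$ contains a cyclic $p'$-group of order $z\geq(d-1)/\log_2d$ which is semiregular on $E\setminus\{0\}$. By the Frattini argument, a generator is induced by a $p'$-element $g\in X$ normalizing a Sylow $p$-subgroup $U_1$ of $X_1$. Take $U\leq U_1$ minimal subject to being $g$-invariant and not contained in $X_2$. Then $U/\Phi(U)$ embeds in $E$, and Lemma \ref{hall} gives $z\leq D^2$, a contradiction.

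Hence $p\mid m$, and $G_0$ is almost simple of order greater than $d/2$. Its socle $T_1$ is a section of both $GL_D(s)$ and $GL(E)$, so $P(T_1)\leq(\log v)^{O(1)}$. For groups of Lie type $\log|\Aut(T_1)|=O(\log^2P(T_1))$, so $T_1=A_n$. Then $p\leq n$ and $\dim E=O(n\log n)$. By \cite{Ja}, the only non-trivial irreducible $A_n$-module of such a dimension is the fully deleted permutation module. Thus $G_0$ has an orbit of at most $2n^2$ non-zero linear forms on $E$. Lemma \ref{mix}, applied to the corresponding affine hyperplanes, gives $2^{n-2}\leq d<k<(2n^3)^4$. This bounds $n$, and hence $v$.
\end{proof}

We shall twice use Feit's theorem \cite{Fe}: a non-identity automorphism of a symmetric design with $2<k<v-1$ fixes at most $v/2$ points.

\begin{proposition}\label{structure}
If $G_*$ is almost simple, then $L/O_p(L)$ is quasisimple, where $O_0(L)=1$. If $G_*$ is affine and $O_p(K)=1$, then $L$ is an abelian minimal normal subgroup of $G$.
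\end{proposition}

\begin{proof}
First, $G$ has no non-abelian chief factor $X_1/X_2\cong T_1^t$ with $X_1\leq J$ and $t|\Out(T_1)|\leq(\log v)^{O(1)}$. Indeed, $\Out(T_1)\wr S_t$ has a faithful permutation representation of degree $t|\Out(T_1)|$. So $L$ would induce inner automorphisms on $X_1/X_2$ by Lemma \ref{small}, and then $L=X_1C_L(X_1/X_2)\leq J$.

Next we bound $|J|$. Put $J_0=1$, and suppose that $J_i<J$ is normal in $G$ and that $J/J_i$ acts faithfully on $\D/J_i$. Let $V$ be a minimal $G$-invariant subgroup of $J/J_i$, and let $J_{i+1}$ be the kernel of $J$ on the set of $V$-orbits.

Suppose that $V=T_1^t$ is non-abelian. On a given $V$-orbit, the product of at most $\log_2v$ factors is transitive, and the product of the others induces a semiregular group. So at most $2\log_2v$ factors act non-trivially there. By Feit's theorem, each factor acts non-trivially on at least half of the orbits. Hence $t\leq4\log_2v$. Since $|\Out(T_1)|=O(\log v)$, this contradicts the first paragraph.

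So $V$ is elementary abelian. Its centralizer $C$ in $J_{i+1}/J_i$ induces the same regular group as $V$ on each $V$-orbit, so $C$ is abelian (an argument from \cite{LPR}, also used in \cite{Mo1}). Moreover, $(J_{i+1}/J_i)/C$ embeds in $GL(V)$. Lemma \ref{abelian}, applied to $\D/J_i$, gives $\log|J_{i+1}/J_i|\leq(\log v)^{O(1)}$. The series reaches $J$ in at most $\log_2v$ steps, so $\log|J|\leq(\log v)^{O(1)}$.

By the first paragraph, all chief factors of $G$ in $J$ are now abelian. By Lemma \ref{small}, $L$ centralizes those of order prime to $p$. So $J$ is $s$-nilpotent for every prime $s\neq p$, and $J/O_p(J)$ is a $p'$-group in the hypercentre of $L/O_p(J)$. If $G_*$ is almost simple, then $L$ is perfect by minimality, so this hypercentre is the centre. If $G_*$ is affine and $O_p(K)=1$, then $L$ is nilpotent. By minimality it is a $p$-group, and $J=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
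Suppose first that $G_*$ is affine and $O_p(K)\neq1$. Let $c_1,\ell_1$ refer to the orbits of $O_p(K)$, and $c,d,\ell,m$ to those of $K$. Then $c_1/\gcd(c_1,\ell_1)$ is a non-trivial power of $p$ dividing $b_*$, and hence $m-1$. By Lemma \ref{aff}, $m=d-1$. So $p=2$, $\ell_1=c_1/2$ and $\rho>2$. If in addition $c_1=c$, then $\ell=(d-1)(1-1/\rho)$ gives $d=c$, and Theorem \ref{main}(1) holds.

If $G$ has a grid, choose $K$ as in Lemma \ref{grid}. Then $G_*$ is not almost simple, since its proper quotients would have order $O(\log d)$. So $G_*$ is affine with $p=r$ and $K=O_p(K)$, and Theorem \ref{main}(1) holds.

Assume that $G$ has no grid. Since $LK$ is transitive, so is $L$. If $G_*$ is affine, then $O_p(K)\neq1$, for otherwise $G$ would be primitive by Proposition \ref{structure}.

We have now shown that $\rho>2$ for every large imprimitive design with $G_*$ affine, whether or not there is a grid. If $c_1<c$, this would apply to $\D/O_2(K)$, whose ratio is less than $2$ by Lemma \ref{quot}(1). Hence $c_1=c$, and Theorem \ref{main}(1) holds.

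It remains to exclude $T=A_n$. The orbits of a non-trivial normal subgroup have length at least $3$, so $Z(L)=1$ and $L=A_n$. As $v\leq n^{O(1)}$, the group $L_x$ contains $A_{n-O(1)}$ by \cite[Theorem 5.2A]{DM}. Then a $3$-cycle fixes $(1-o(1))v$ points, contrary to Feit's theorem.
\end{proof}

\textbf{In the rest of the paper the second case of Theorem \ref{red} holds.} Let $\tilde T$ be the simply connected version of $T$, which maps onto $L/O_p(L)$. Let $A$ and $A'$ be the preimages in $\tilde T$ of $H\cap T$ and $H'\cap T$. They have the same permutation character, and $G_*=HT=H'T$.

A subgroup $M$ with $H\leq M<G_*$ defines an invariant partition $\Sigma_M$ of the points of $\D$. It is non-trivial if $M\neq H$ or if $M$ is maximal. In that case $\Sigma_M(B)$ is an $H'$-orbit containing more than half of the cosets of $M$. If $H$ normalizes a parabolic subgroup $P$ of $\tilde T$, we write $\Sigma_P$ for the partition defined by $N_{G_*}(P)$.

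By the Three Subgroups Lemma, $[K,L]\leq O_p(L)$. So $K$ induces a semiregular group on $\D/O_p(L)$, which is solvable by Lemma \ref{sylow}(3).

\begin{lemma}\label{dich}
One of the following holds:
\begin{enumerate}
\item $K\neq1$ and $p\mid b_*$.
\item $L$ is quasisimple and $K$ is semiregular of order prime to $p$. If $K\neq1$, then $a$ divides $|\Out(T)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $O_p(L)\neq1$, then (1) holds by Lemma \ref{quot}(3). Otherwise $K$ is semiregular and solvable. If $p$ divides $|K|$, the same lemma, applied to a chief factor of $p$-power order, again gives (1). Finally, let $K\neq1$ and take $R$ as in Lemma \ref{sylow}(2). Since $r\nmid|K|$, the group $R\cap LK$ lies in $L$ and centralizes $K$, so it fixes more than one point. Its index in $R$ divides $|\Out(T)|$ and is at least $a_r$.
\end{proof}

For a maximal parabolic subgroup $P$ of $\tilde T$ we have $P/O^{p'}(P)\cong\F_Q^*$ for some power $Q$ of $p$. Automorphisms of $\tilde T$ normalizing $P$ induce field automorphisms on this quotient.

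\begin{lemma}\label{cyclic}
Suppose that $O^{p'}(P)\leq A\leq P$ with $P$ a maximal parabolic subgroup, and that $p\mid m$ for $\Sigma=\Sigma_P$. Then $L$ is a quotient of $\tilde T$, the group $\tilde T_x$ contains $O^{p'}(P)$, and $c\mid Q-1$. Moreover $\ell$ and $a$ divide $\log_pQ$, and $(d-1)/e\leq(\log_pQ)^2$.
\end{lemma}

\begin{proof}
As $p\nmid b_\Sigma$, Lemma \ref{dich}(2) holds. So $\tilde T_x$ is normal in $A$ of index $|K|$, which is prime to $p$. Therefore $P$ induces a regular cyclic group $C=P/\tilde T_x$ on the class $\Delta$ of $x$, and $G_\Delta$ induces an extension of $C$ by a group of order dividing $\log_pQ$.

The stabilizer of $B\cap\Delta$ in $C$ is characteristic in $C$, so it is the same for all blocks meeting $\Delta$. It is trivial, because no two points lie on the same blocks. Hence the groups induced on $\Delta$ by $G_{\Delta,B}$ and by $G_x$ have orders dividing $\log_pQ$. So $\ell$ and $a$ divide $\log_pQ$. Finally, $(d-1)/e=\ell a/(a-b)$.
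\end{proof}

If Theorem \ref{main} is false, there is a sequence of counterexamples with $v\to\infty$. After passing to a subsequence, either the rank of $T$ tends to infinity, or the type of $T$ is fixed and its field size tends to infinity. In the next two sections all asymptotic notation refers to such a sequence, and we pass to subsequences freely.

\section{The case where $T$ has unbounded rank}

Here $T$ is a classical group over $\F_q$, with $q$ arbitrary. Its natural module $V$ has dimension $n\to\infty$ over $\F_Q$, where $Q=q^2$ in the unitary case and $Q=q$ otherwise. Orthogonal groups of odd dimension in characteristic $2$ are regarded as symplectic. We prove the following.

\begin{theorem}\label{large}
If $T$ has unbounded rank, then Theorem \ref{main}(2) holds.
\end{theorem}

Put $[j]=(Q^j-1)/(Q-1)$. Call a proper non-zero subspace of $V$ \emph{small} if it has bounded dimension, and \emph{large} if it has bounded codimension. Choose maximal subgroups $M\geq H$ and $M'\geq H'$ of $G_*$. We have $v\leq Q^{O(n)}$ by Lemma \ref{top}. By \cite{Li85} and \cite{KL}, a core-free maximal subgroup of index $Q^{O(n)}$ in an almost simple classical group is the stabilizer of one of the following:
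\begin{itemize}
\item a small or a large subspace;
\item a quadratic form, for a symplectic group with $q$ even;
\item an incident or complementary pair $\{W_1,W_2\}$ with $W_1$ small and $\dim W_1+\dim W_2=n$, for a linear group with graph automorphisms.
\end{itemize}

\begin{lemma}\label{onevec}
If $T$ is linear, then $G_*\leq P\Gamma L(V)$. In all cases, if one of $H,H'$ fixes a small subspace and the other fixes a large one, then $v\leq Q^{3n/2+O(1)}$.
\end{lemma}

\begin{proof}
By \eqref{mont} we have $\rho^2<k$, so $v\leq\rho k<k^{3/2}$.

Suppose that $H$ fixes a large subspace of codimension $j$, and $H'$ a small one of dimension $j'$. Apply Lemma \ref{mix} to their sets $S$ and $S'$ of projective points. Counting points on quadrics and Hermitian varieties gives $\mu(y)=Q^{-j}+O(Q^{-n/3})$. So, up to an error $Q^{-n/3+O(1)}$, the left side of the inequality is $|[i]-[j']Q^{-j}|$ for some $i\geq0$. This is at least $Q^{-j}$, because $[j']$ is prime to $Q$. Hence $k\leq Q^{n+O(1)}$, as required. If the roles of $H$ and $H'$ are reversed, use the dual design.

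Now let $T$ be linear and $G_*\nleq P\Gamma L(V)$. Then $M$ and $M'$ fix pairs $\{W_1,W_2\}$ and $\{W_1',W_2'\}$, with $\dim W_1=j$ and $\dim W_1'=j'$. In particular $v\geq q^{2n-O(1)}$. Let $S$ consist of the points of $W_2$ and the hyperplanes on $W_1$. Let $S'$ consist of the points of $W_1'$ and the hyperplanes on $W_2'$. The same argument gives a contradiction unless $|S\cap S'|=2[j']q^{-j}$. This forces $q=2$ and $j=1$, and dually $j'=1$.

Thus $M$ and $M'$ fix pairs $(y,f)$ and $(y',f')$, each consisting of a vector and a linear form, and exactly one of $f(y')$, $f'(y)$ is zero. If $f(y)=1$ and $f'(y')=0$, then $H'\neq M'$, since $M$ has even index and $M'$ has odd index; in this case we pass to the dual design. Counting the pairs in the stated relation to $(y',f')$ gives the following. In the second row we omit the pairs with $y=y'$ or $f=f'$, which form a smaller $M'$-invariant set.
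\[
\begin{array}{c|c|c}
(f(y),f'(y'))&d&\text{upper bound for }m\\ \hline
(0,0)&(2^n-1)(2^{n-1}-1)&2^n(2^{n-2}-1)\\
(0,1)&(2^n-1)(2^{n-1}-1)&2(2^{n-1}-1)(2^{n-2}-1)\\
(1,1)&2^{n-1}(2^n-1)&2^{n-1}(2^{n-1}-1)
\end{array}
\]
Each row contradicts $m>d/2$ for $\Sigma_M$.
\end{proof}

\begin{lemma}\label{shape}
Each of $M,M'$ is the stabilizer of a point, a hyperplane or a quadratic form. If $T$ is linear, one fixes a point and the other a hyperplane. Moreover $H\geq M^\infty$ and $H'\geq M'^\infty$, where $M^\infty$ denotes the last term of the derived series.
\end{lemma}

\begin{proof}
Suppose that $T$ is linear and that neither $H$ nor $H'$ fixes a large subspace. Let $W$ be the greatest small $H$-invariant subspace. Then $H$ is irreducible on $V/W$, so by the list above it induces at least $SL(V/W)$. The pointwise stabilizer $X$ of $W$ in $A$ therefore induces $SL(V/W)$, with kernel $\Hom(V/W,W_0)$ for some subspace $W_0\leq W$. The first cohomology of $SL(V/W)$ on its natural module and on the dual vanishes \cite{JP}. So if $W_0\neq W$, then $[V,X]+W_0$ is a large $H$-invariant subspace. Hence $A$ contains the whole pointwise stabilizer of $W$ in $SL(V)$.

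Likewise $A'$ contains the pointwise stabilizer $X'$ of a small $H'$-invariant subspace $W'$. Comparing orders gives $\dim W=\dim W'=t$. Let $P$ be the stabilizer of $W$. Then $\Sigma_P(B)$ consists of the $t$-spaces meeting $W'$ trivially, so $p\mid m$ and $(d-1)/e\geq q^{n-O(1)}$. Now $X'\cap P$ induces $GL(W)$ on $W$, and so is transitive on $P/A$. A block of $\D_*$ cannot contain a class of a non-trivial invariant partition, so $A=P$. This contradicts Lemma \ref{cyclic}.

The same argument applies with $V$ replaced by its dual. So for $T$ linear, the hypothesis of the second part of Lemma \ref{onevec} holds. For the other groups it holds whenever $H$ and $H'$ both fix small or large subspaces, by taking perpendicular spaces. If one of them does not, the list above, applied twice, shows that it contains $\Omega^\pm_n(q)<Sp_n(q)$. In every case $v_*\leq Q^{3n/2+O(1)}$.

Hence $M$ and $M'$ are of the stated kinds, and $|M:H|\leq Q^{n/2+O(1)}$. The non-central chief factors of the perfect group $M^\infty$ are a classical group of dimension $n-O(1)$ and at most one natural module. So its proper subgroups have index at least $Q^{n-O(1)}$, and $H\geq M^\infty$. Similarly $H'\geq M'^\infty$. In the linear case each of $H,H'$ now fixes just one proper non-zero subspace, so one fixes a point and the other a hyperplane.
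\end{proof}

Thus $M$ is parabolic if and only if $p\nmid v_*$, and the same is true of $M'$.

\begin{lemma}
$M$ and $M'$ are parabolic.
\end{lemma}

\begin{proof}
Suppose not. Then $\Sigma=\Sigma_M$ is an orbit of non-singular points or of quadratic forms, and $M'$ fixes a non-singular point $\langle y\rangle$ or a form $\varphi$. Put $\pi=q^{\lfloor n/2\rfloor-3}$, which divides $d$.

Call an element of $\Sigma$ \emph{tangent} if it is $\langle y+z\rangle$ with $0\neq z\in y^\perp$ singular, or $\varphi+(\,\cdot\,,z)^2$ with $z\neq0$ and $\varphi(z)=0$. We use the standard counts of vectors of given norm. The tangent elements, if there are any, form an $M'$-invariant $M'^\infty$-orbit of length congruent to $-1$ modulo $\pi$. Every other non-trivial $M'^\infty$-orbit has length divisible by $\pi$. So either $\pi\mid m$, or $\Sigma(B)$ is the tangent orbit and $m\equiv-1\pmod\pi$.

Consider $\D'=\D/O_p(L)$. A point-stabilizer of $\tilde T$ on $\D'$ is normal in $A$ with solvable quotient. So it contains $\tilde M^\infty$, where $\tilde M$ is the preimage of $M\cap T$. Hence the classes of $\Sigma$ in $\D'$ have size $c'\leq|\tilde M:\tilde M^\infty|\leq q+1$. If $c'>1$, then \eqref{ab} for $\D'$ gives
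\[
a'-b'=a'\ell'm-b'c'd\equiv0\ \text{ or }\ -a'\ell'\pmod\pi .
\]
This is impossible, since $0<b'<a'\leq q$ and $\ell'\leq q$.

So the classes of $\Sigma$ are the orbits of $O_p(L)$, and $c/\gcd(c,\ell)$ is a non-trivial power of $p$ dividing $m-1$. Therefore $\Sigma(B)$ is the tangent orbit, $p=2$ and $\ell=c/2$. Lemma \ref{quot}(1) gives $d-1=(c-1)e$. As $e\equiv1\pmod\pi$, it follows that $\pi\mid c$, and so $m/d\to1$.

On the other hand, $m/d$ is asymptotic to $1/q$, $(q+1)/q^2$ or $2/q$ for $T$ orthogonal, unitary or symplectic, respectively. Hence $T=Sp_n(2)$. Then $e=1$ and $c=d=2^{n/2-1}(2^{n/2}\pm1)$, which is not a power of $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We may assume that $\Sigma=\Sigma_M$ is the point set of the projective or polar space, and that $M'$ fixes a hyperplane $\Pi$. In the polar case $\Pi=y^\perp$ with $y$ singular. The orbits of $H'$ on $\Sigma$ are those of $M'$, and the one of length greater than $d/2$ has length divisible by $p$. So Lemma \ref{cyclic} applies. In particular $Q>c\geq3$, whence $\Sigma(B)=\Sigma\setminus\Pi$.

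A line that meets $\Sigma(B)$ has exactly one point outside it. Therefore $\rho_\Sigma=Q/(Q-1)$, that is, $d=Qe+1$. This equality fails for unitary spaces and for orthogonal spaces of even dimension.

Put $q_0=1+(Q-1)/c$. Lemma \ref{quot}(1) gives $\ell=Q/q_0$. So $q_0$ is a power of $p$ with $q_0-1\mid Q-1$, and $Q=q_0^i$ for some $i\geq2$. By Lemma \ref{cyclic}, $q_0^{i-1}$ divides $i\log_pq_0$. This forces $i=2$ and $q_0\in\{2,4\}$. Thus $\tilde T$ is $SL_n(Q)$ or $Sp_n(Q)$, with $c=q_0+1$ and $\ell=q_0$.

The points of $\D$ are now the non-zero vectors $z$ of $V$ modulo $\F_{q_0}^*$. Since $\tilde T_B$ has the same order as $\tilde T_x$, the blocks are the non-zero linear forms $f$ modulo $\F_{q_0}^*$. The $\tilde T$-orbits on pairs with $f(z)\neq0$ are labelled by the $q_0+1$ elements of $\F_Q^*/\F_{q_0}^*$, and all but one of them consist of flags. So, for a fixed $\theta\in\F_Q^*$, incidence means $f(z)\notin\theta\F_{q_0}$. The blocks are therefore the complements of the $\F_{q_0}$-hyperplanes of $V$.
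\end{proof}

\section{The case where $T$ has bounded rank}

The following result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{bounded}
The rank of $T$ is not bounded.
\end{theorem}

Assume the contrary. Write $\tilde T=\G^F$, where $\G$ is a simply connected simple algebraic group of fixed type and $F$ is a Steinberg endomorphism. The parameter $q\to\infty$ is normalized so that $|\tilde T|\asymp q^{\dim\G}$. Then $|\Out(T)|=O(\log q)$. We refer to \cite{GLS,MT} for standard facts on these groups, and single out three that are used repeatedly.
\begin{enumerate}
\item[(A)] For bounded $t$, a $j$-dimensional subvariety of $\G^t$ of bounded complexity contains $O(q^j)$ points of $\tilde T^t$ \cite[\S4]{LP}.
\item[(B)] A non-identity element of $T$ fixes a proportion $O(q^{-1/2})$ of any non-trivial transitive $T$-set \cite{LS}. Hence, if $O_p(A')\neq1$, then $p\mid m$ for every non-trivial partition $\Sigma_M$.
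\item[(C)] (Borel--Tits) To each non-trivial unipotent subgroup of $\G$ there is attached a proper parabolic subgroup, invariant under all automorphisms that preserve the given subgroup. In particular, if $O_p(A)\neq1$, then $H$ normalizes a proper parabolic subgroup of $\tilde T$.
\end{enumerate}

\begin{lemma}\label{pv}
$p$ divides $v_*$. In particular $p\nmid a$ and $p\nmid a_*$.
\end{lemma}

\begin{proof}
Otherwise $A$ and $A'$ contain Sylow $p$-subgroups. By Tits' Lemma, $O^{p'}(P)\leq A\leq P$ and $O^{p'}(P')\leq A'\leq P'$ for parabolic subgroups $P,P'$ normalized by $H,H'$ respectively. On the cosets of any parabolic subgroup, $A'$ and $P'$ have the same orbits. One of them, the \emph{open} orbit, has density $1-O(1/q)$.

Suppose that $P$ is the intersection of parabolic subgroups $P_i$. Then a coset of $P$ lies in the open orbit if and only if all its images modulo the $P_i$ do. Indeed, let $w$ label the largest Bruhat cell in its $P'$-orbit. The condition on the images says that $w\in w_0W_{P_i}$ for all $i$, that is, $w\in w_0W_P$.

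Apply this to the maximal $H$-invariant proper parabolic subgroups containing $P$. They define non-trivial partitions, on each of which $B$ induces the open orbit. So the image of $B$ in $\tilde T/P$ is the open orbit. Thus $T$ is flag-transitive on a $2$-design with $d=|\tilde T:P|$ points and block size $m=d-e$.

If $P$ is not maximal, write $P=P_1\cap P_2$ with $P<P_i<\tilde T$. Lemma \ref{quot}(1), applied to this design, gives $e_i/(m_i-1)=e/((m-1)|P_i:P|)$. Hence $e/d\leq e_1/d_1+e_2/d_2<4e/(qd)$, which is absurd.

So $P$ is maximal, and $p\mid m$ by (B). Lemma \ref{cyclic} gives $d/e=O(\log^2q)$, whereas $e/d=O(1/q)$.
\end{proof}

The proof of the next lemma follows an idea of Hrushovski and Pillay \cite{HP}.

\begin{lemma}\label{gen}
Let $Z$ be an $F$-stable maximal torus or maximal unipotent subgroup of $\G$. Let $X\leq\tilde T$ satisfy $|Z^F:X\cap Z|=\iota=q^{o(1)}$, and put $N=\langle Z^g:g\in X\rangle$. Then $N$ is closed, connected and $F$-stable, and $|N^F:X\cap N|=O(\iota^{O(1)})$.
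\end{lemma}

\begin{proof}
The group $N$ is closed and connected, and $N=Z_1\cdots Z_t$ for a bounded number of $X$-conjugates $Z_i$ of $Z$. Outside a proper subvariety of bounded complexity, the product map $\prod Z_i\to N$ has fibres of dimension $t\dim Z-\dim N$. The set $\prod(X\cap Z_i)$ has size $\asymp\iota^{-t}q^{t\dim Z}$. By (A), its image has size $\gg\iota^{-t}q^{\dim N}$, while $|N^F|=O(q^{\dim N})$.
\end{proof}

\begin{proposition}\label{thin}
It is impossible that both $\rho_*$ and $(k_*)_p$ are $q^{o(1)}$.
\end{proposition}

\begin{proof}
Suppose that they are. We argue in four steps.

\smallskip
\textbf{(1) Neither $H$ nor $H'$ normalizes a proper parabolic subgroup.}

The orbits of $O_p(A)$ on the $k_*\geq v_*/\rho_*$ blocks through a point of $\D_*$ have length dividing $(k_*)_p$. By the orbit-counting lemma and (B),
\[
1/(k_*)_p\leq1/|O_p(A)|+O(\rho_*q^{-1/2}).
\]
So $|O_p(A)|=q^{o(1)}$. Suppose that $H$ normalizes a proper parabolic subgroup $P$. Consider the corresponding partition $\Sigma$ of $\D_*$, which is non-trivial by Lemma \ref{pv}. Then $c\geq|O_p(P)|/|O_p(A)|=dq^{-o(1)}$, so $a_\Sigma>\ell>c/\rho_*\geq dq^{-o(1)}$. But $a_\Sigma$ divides $d-1$, with $(d-1)_p\geq q$ and $(a_\Sigma)_p\leq\ell_p=q^{o(1)}$. So $a_\Sigma\leq dq^{-1+o(1)}$, a contradiction. The dual design gives the claim for $H'$.

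\smallskip
We now take ultraproducts along a non-principal ultrafilter, as in \cite{HW}, and keep the same letters. Then $\G$ is a simple algebraic group over an algebraically closed field, whose closed subsets are the ultraproducts of closed subsets of bounded complexity. Limits are taken along the ultrafilter. Let $Y$ and $Y'$ be the Zariski closures of $A$ and $A'$.

\smallskip
\textbf{(2) $Y^\circ$ and $Y'^\circ$ are reductive, and $Y\neq\G$.}

The group $Y$ is invariant under $F$ and under the automorphisms induced by $H$. So $Y^\circ$ is reductive by (1) and (C), and likewise $Y'^\circ$.

If $Y=\G$, then by \cite[Theorem 0.5]{LP} the group $A$ is, up to bounded index, the fixed-point group of a Steinberg endomorphism $\sigma$. Since $F$ fixes $A$ pointwise, it is a proper power of $\sigma$ (see \cite[\S2.5]{GLS}). So $|A|\ll|T|^{1/2}$ and $|A|_p\gg|A|^{1/3}$. Our hypothesis gives $|AA'|\geq|T|q^{-o(1)}$ and $|A\cap A'|\geq|A|_p\,q^{-o(1)}$. Thus $|A|^2/|A|_p\geq|T|q^{-o(1)}$, a contradiction.

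\smallskip
Let $Z$ be the smallest closed subgroup of $\G$ such that $\Gamma=A'\cap Z$ has index $q^{o(1)}$ in $A'$. It is connected and normal in $Y'$, hence reductive. The variety $X=\G/Y^\circ$ is affine. Since $|\Gamma A|\geq|T|q^{-o(1)}$, the $Z$-orbit of its base point is dense, by (A).

\smallskip
\textbf{(3) Every point of $X$ is fixed by a maximal unipotent subgroup of $Z$.}

First, any subset of $\Gamma$ of density $q^{-o(1)}$ is Zariski dense in $Z$. To see this, let $C\subseteq Z$ be closed and irreducible, of least dimension subject to containing a proportion $\eta=q^{-o(1)}$ of $\Gamma$. For a proportion at least $\eta^2/2$ of the elements $g\in\Gamma$, the set $C\cap gC$ contains a proportion at least $\eta^2/2$ of $\Gamma$. For these $g$ we have $gC=C$ by minimality. So the stabilizer of $C$ is $Z$, and $C=Z$.

By (1), $O_p(\Gamma)=1$. By \cite[Theorem 0.2]{LP}, $\Gamma$ has a normal subgroup $\Gamma_1$ of bounded index which is an extension of an abelian $p'$-group by a product of simple groups of Lie type in characteristic $p$. These are bounded in number and in rank. As $\Gamma_1$ is subnormal in $A'$, the index $|\Gamma_1:\Gamma_1\cap A|$ divides $k_*$. So $\Gamma_1$ has a Sylow $p$-subgroup $U_1$ in which $U=U_1\cap A$ has index $q^{o(1)}$.

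By the Bruhat decomposition, $\Gamma_1$ is a union of boundedly many sets $B_1wU_1$, with $B_1$ solvable of bounded derived length. Hence some set $B_1wUg$ is Zariski dense in $Z$. The closure of $B_1$ has at most the dimension of a Borel subgroup of $Z$. So the identity component $U_0$ of the closure of $U$ is a maximal unipotent subgroup of $Z$, and it lies in $Y^\circ$.

The fixed-point set of $U_0$ in $X$ is closed and stable under a Borel subgroup of $Z$. So the union of its $Z$-translates is closed. This union is also dense, which proves (3).

\smallskip
\textbf{(4) The final contradiction.}

Let $S$ be a maximal torus of $Z$. For each of the countably many non-trivial characters $\chi$ of $S$, the elements whose semisimple part is conjugate into $\ker\chi$ form a proper closed subset of $Z$. As $\Gamma$ is dense and the ultraproduct is countably saturated, some $g\in\Gamma$ avoids all these subsets. The semisimple part of $g$ then generates a dense subgroup of a conjugate of $S$. Since $A$ and $A'$ have the same permutation character, $g$ is conjugate into $A$. Hence $S$ fixes a point of $X$.

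A point of the affine variety $X$ fixed by $S$ has a closed $Z$-orbit, and so a reductive stabilizer. By (3), this stabilizer is $Z$. A reductive group with a dense orbit on an affine variety has only one closed orbit. So $S$ fixes exactly one point of $X$.

Let $S_1\geq S$ be a maximal torus of $\G$. It fixes this point and no other, so $N_\G(S_1)$ fixes it too. Thus the connected reductive group $Y^\circ$ has the same rank and the same Weyl group as $\G$. Hence $Y=\G$, contrary to (2).
\end{proof}

\begin{corollary}\label{abig}
$K=1$, and $a\geq q^\varepsilon$ for some fixed $\varepsilon>0$.
\end{corollary}

\begin{proof}
In Lemma \ref{dich}(1) we have $\rho_*<2$ and $p\nmid k_*$, contrary to Proposition \ref{thin}. So Lemma \ref{dich}(2) holds, and it suffices to exclude $a=q^{o(1)}$. Assume this. If $v_p\geq a$, then \eqref{ab} gives $k_p=(a-b)_p<a$. Since $\rho_*\leq a$, this again contradicts the proposition.

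So $v_p<a$, and Lemma \ref{gen} applies to $A$ and a maximal unipotent subgroup. It gives a parabolic subgroup $P\geq A$ such that $A\cap O^{p'}(P)$ has index $q^{o(1)}$ in $O^{p'}(P)$. Then $A$ covers $O^{p'}(P)/O_p(P)$, and $O_p(A)$ has index $q^{o(1)}$ in $O_p(P)$. The last property determines $P$, so $H$ normalizes $P$. By Lemma \ref{pv}, $O_p(P)\nleq A$. Thus $\D_*$ has a non-trivial invariant partition whose class size $|AO_p(P):A|$ is a power of $p$. This size exceeds $a$ by Lemma \ref{quot}, contrary to $v_p<a$.
\end{proof}

The next lemma is an instance of Brundan's results on dense double cosets \cite{Br}. We include the short argument.

\begin{lemma}\label{dense}
Let $N_1,N_2$ be connected reductive subgroups of maximal rank in $\G$. If $N_1$ has a dense orbit on $\G/N_2$, then it is transitive.
\end{lemma}

\begin{proof}
We may assume that $N_1$ and $N_2$ share a maximal torus $S$. The orbit of the base point is then closed. If every root belongs to $N_1$ or to $N_2$, this orbit has full dimension, and we are done.

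Otherwise let $S_0=(\ker\alpha)^\circ$ for a root $\alpha$ belonging to neither. The surface $C_\G(S_0)/S$ is a component of the fixed-point set of $S_0$, and $C_{N_1}(S_0)=S$ has infinitely many closed orbits on it. By \cite{Ri}, a point fixed by $S_0$ has a closed $N_1$-orbit whenever its $C_{N_1}(S_0)$-orbit is closed. Moreover, an $N_1$-orbit contains only finitely many $C_{N_1}(S_0)$-orbits of points fixed by $S_0$. So $N_1$ has infinitely many closed orbits, and hence no dense one.
\end{proof}

Let $W$ be the Weyl group of $\G$. By Corollary \ref{abig}, there is a prime $r\neq p$ such that $a_r\nmid|W||\Out(T)|$. A Sylow $r$-subgroup of $\tilde T$ normalizes an $F$-stable maximal torus $S$ \cite[II.5]{SS}. Its intersection with $S$ fixes a unique point by Lemma \ref{sylow}(2), so $S^F$ fixes that point. Thus we may assume that $S^F\leq A$.

Lemma \ref{gen} now gives a connected $F$-stable subgroup $N\geq S$, normalized by $A$, with $|N^F:A\cap N|$ bounded. Also $|A:A\cap N|\leq|N_\G(N):N|\leq|W|$. Dually we obtain $N'$ from $A'$. We have
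\[
|A|\asymp q^{\dim N},\qquad |A|_p^2\asymp q^{\dim N+\dim R_u(N)-\dim S},
\]
and similarly for $A'$. Since $|A|=|A'|$, it follows that
\begin{equation}\label{dims}
\dim N=\dim N',\qquad\dim R_u(N)=\dim R_u(N').
\end{equation}

\begin{lemma}\label{par}
$H$ normalizes a maximal parabolic subgroup $P$ which is not conjugate to its opposite.
\end{lemma}

\begin{proof}
Suppose that $H$ normalizes no proper parabolic subgroup. As $G$ is imprimitive, $H$ lies properly in a maximal subgroup $M$. The construction above, applied to $M$, gives a proper connected subgroup $N_M\geq N$. By (C) and \eqref{dims}, the groups $N$, $N_M$ and $N'$ are reductive.

Since $m>d/2$ for $\Sigma_M$, (A) shows that $N'$ has a dense orbit on $\G/N_M$. It is transitive by Lemma \ref{dense}. So $A'$ has boundedly many orbits on $\Sigma_M$, by the Lang--Steinberg Theorem. But $N$ fixes a point of $\G/N_M$, so it has no dense orbit. By (A), the number of $A$-orbits on $\Sigma_M$ is $\gg q$. This is impossible, since $A$ and $A'$ have the same permutation character.

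So $H$ normalizes a proper parabolic subgroup. If any such subgroup were conjugate to its opposite, its opposites would form an $H$-invariant set of classes of $p$-power size. Then $p\mid a$, contrary to Lemma \ref{pv}. Hence $T$ is $PSL_n(q)$, $P\Omega^+_{2n}(q)$ with $n$ odd, or $E_6(q)$, and $G$ preserves the types of parabolic subgroups. We may therefore pass to a maximal one.
\end{proof}

Put $\Sigma=\Sigma_P$. Up to graph automorphisms, the possibilities are listed below. In the table $|O_p(P)|=q^u$, and $\Lambda$ is a simple factor of the Levi subgroup.
\[
\begin{array}{l|l|c|l|l|c}
T&P&u&\Lambda&\mathcal O&\delta\\ \hline
PSL_n(q)&P_j,\ j<n/2&j(n-j)&A_{s-1},\ s=n-j&\{o>j:o\mid s\}&s-1\\
P\Omega^+_{2n}(q),\ n\geq5&P_n&n(n-1)/2&A_{s-1},\ s=n&\{o>1:o\mid s\}&s-1\\
E_6(q)&P_3&25&A_{s-1},\ s=5&\{5\}&4\\
E_6(q)&P_1&16&D_5&\{8\}&4
\end{array}
\]

\begin{lemma}\label{gcd}
$(d-1)_p=q$, and the $p'$-part of $a_\Sigma$ divides a bounded multiple of $\prod_{o\in\mathcal O}\Phi_o(q)$, where $\Phi_o$ is the cyclotomic polynomial. In particular, this $p'$-part is $O(q^\delta)$.
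\end{lemma}

\begin{proof}
The first assertion follows from the Bruhat decomposition. For the second, recall that $a_\Sigma$ divides all non-trivial subdegrees of $T$ on $\Sigma$, as these are also subdegrees of $G$. So it suffices to find their common cyclotomic factors.

In the first row their $p'$-parts are the products of Gaussian coefficients $\binom ji_q\binom si_q$, for $1\leq i\leq j$. Suppose that $\Phi_o$ divides them all. Then $i=j$ shows that $o\nmid j$. Next, $i=1$ shows that $o\mid s$ and that $\Phi_o$ occurs only once. Finally, $i=o$ excludes $o\leq j$.

In the second row one subdegree has $p'$-part $(q^n-1)/(q-1)$. In the third row one has $p'$-part $\Phi_2\Phi_4\Phi_5$, while $\Phi_2\Phi_4$ divides $d$. In the last row the subdegrees are $q(q^3+1)(q^8-1)/(q-1)$ and $q^8(q^4+1)(q^5-1)/(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Write $d-1=a_\Sigma w$ and $m-1=b_\Sigma w$. Let $\bar P$ be the parabolic subgroup of $\G$ with $\bar P^F=P$. Then $N\leq\bar P$ by (A). If $p\nmid b_\Sigma$, then Lemmas \ref{quot}(2) and \ref{gcd} give
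\begin{equation}\label{cp}
c_p\leq a-b=O(q^\delta).
\end{equation}

Assume first that $N$ is reductive. It then lies in a Levi subgroup of $\bar P$, so $c_p\gg q^u$. As $u>\delta$, \eqref{cp} fails. Hence $p\mid b_\Sigma$ and $p\nmid a_\Sigma$, so $q\mid w$ and $c<a_\Sigma^2=O(q^{2\delta})$. The inequality $u\leq2\delta$ leaves only $T=PSL_n(q)$ with $j=1$. In this case $N$ has codimension at most $n-3$ in the Levi subgroup $GL_{n-1}$, so it equals that subgroup.

By \eqref{dims}, $N'$ is also the stabilizer of a point and a complementary hyperplane. Hence $m=q^{n-1}-1$, contrary to $q\mid m-1$.

Assume now that $N$ is not reductive. Then $O_p(A')\neq1$ by \eqref{dims}, so $p\mid m$ by (B). Therefore $p\nmid b_\Sigma w$. So \eqref{cp} holds, and $O_p(P)\leq A$ by Lemma \ref{quot}(3). Moreover $(a_\Sigma)_p=q$, and Lemma \ref{quot}(2) gives
\begin{equation}\label{lp}
\ell_p=qc_p .
\end{equation}

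By Corollary \ref{abig} and Lemma \ref{gcd}, there is $o\in\mathcal O$ such that $\gcd(a,\Phi_o(q))$ exceeds a fixed positive power of $q$. Let $S_o\leq\Lambda$ be a Sylow $\Phi_o$-torus of $\G$. The number $\gcd(\Phi_o(q),|\tilde T:S_o^F|)$ divides a constant $C_1$. Choose a prime $r$ such that the $r$-part of $\gcd(a,\Phi_o(q))$ does not divide $C_1|\Out(T)|$. By Lemma \ref{sylow}(2), the Sylow $r$-subgroup of $S_o^F$ fixes a unique point and a unique class of $\Sigma$. After conjugating in $P$, we have $N_{\tilde T}(S_o)\leq A$.

Consider the image of $A$ in the Levi quotient of $P$. It contains the other simple factor, if there is one, since that factor centralizes $S_o$. If $\Lambda=A_{s-1}$, it is irreducible on the natural module of $\Lambda$, because $o\mid s$. If $\Lambda=D_5$, it contains an anisotropic torus of order $(q^4+1)(q+1)$. So it lies in no proper parabolic subgroup, and $N/R_u(\bar P)$ is reductive.

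Since $p\mid c$, the roots of $N$ in $\Lambda$ form a proper subsystem. If this subsystem omits $\nu$ positive roots, then $c_p\gg q^\nu$. For $\Lambda=D_5$ we have $\nu\geq8$, contrary to \eqref{cp}. For $\Lambda=A_{s-1}$, irreducibility shows that the subsystem consists of $t\geq2$ copies of $A_{s/t-1}$. So $s^2/4\leq\nu\leq s-1$, and $s=2$.

Hence $T=PSL_3(q)$, and $A/O_p(P)$ is the normalizer of a Singer cycle, a maximal subgroup of $GL_2(q)$. Then $c=q(q-1)/2$, and \eqref{lp} gives $\ell\geq q^2/2>c$. This contradicts Lemma \ref{quot}(1).
\end{proof}

Theorems \ref{red}, \ref{large} and \ref{bounded} together prove Theorem \ref{main}.

\end{document}
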